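\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Smooth attractors for quintic wave equations]
{Smooth attractors for weakly damped quintic wave equations in $\R^3$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mei, Savostianov, Sun and Zelik that the
weakly damped quintic wave equation in $\R^3$ has a locally compact global
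attractor in the uniformly local energy space, that this attractor is bounded in
$H^2_b\times H^1_b$, and that the equation is dissipative in the latter space.
All three facts follow from one estimate for the difference between a solution
and its spatial translate. The proof needs no fractional Sobolev spaces, no
auxiliary evolution problems and no bootstrapping, and it applies to
nonlinearities of class $C^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the long-time behaviour of solutions of
\begin{equation}\label{1.eq}
\Dt^2u+\gamma\Dt u+(1-\Delta)u+f(u)=g,\qquad \xi_u\big|_{t=0}=\xi_0,
\end{equation}
where $x\in\R^3$, $\gamma>0$ and $\xi_u:=\{u,\Dt u\}$. Neither the initial data
nor the force $g$ is required to decay at infinity. Throughout, we assume that
\begin{equation}\label{1.f}
f(z)=z^5+h(z),\quad h\in C^1(\R),\quad h(0)=0,\quad
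\lim_{|z|\to\infty}\frac{h'(z)}{z^4}=0.
\end{equation}

For nonlinearities of at most cubic growth, the attractor theory of such equations
rests on energy estimates; see \cite{BV}, and \cite{Fe,MZ,Z01} for solutions of
infinite energy. Faster growth calls for Strichartz estimates, and the fifth power
is critical. For the model equation
\begin{equation}\label{1.model}
\Dt^2v-\Delta v+v^5=0,
\end{equation}
global well-posedness in the energy space is due to Shatah and Struwe \cite{SS}.
Bahouri and G\'erard \cite{BG} bounded the Strichartz norm of $v$ by a function of
its energy, and Tao \cite{Tao} made the bound explicit. Smooth attractors for
damped quintic equations were constructed in \cite{KSZ} for bounded domains and in
\cite{SZ} for the torus.

The case of infinite energy was settled by Mei, Savostianov, Sun and Zelik
\cite{MSSZ}. They assume that $h\in C^2$, $h(0)=0$ and $|h''(z)|\le C(1+|z|^q)$
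with $0\le q<3$, which implies \eqref{1.f}. We reprove their three main theorems.
The first two set up the dynamical system. The third is the principal one, and it
is there that our argument differs from theirs.

Let $\E=H^1\times L^2$, $\E^1=H^2\times H^1$ and $\R_+=[0,\infty)$. The subscript
$b$ marks uniformly local spaces, see Section \ref{s2}. A \emph{Shatah--Struwe
(SS) solution} is a distributional solution of \eqref{1.eq} such that
$\xi_u\in C(\R_+,\E_{loc})$ and $u\in L^4_{loc}(\R_+,L^{12}_{loc})$. We fix an
arbitrary $\beta\in(0,\gamma/2)$. The letter $Q$ denotes positive nondecreasing
functions which depend only on $\gamma$, $f$ and $\beta$ and may change from one
occurrence to the next.

\begin{theorem}\label{Th1}
For every $\xi_0\in\E_{loc}$ and $g\in L^1_{loc}(\R_+,L^2_{loc})$, problem
\eqref{1.eq} has exactly one SS-solution.
\end{theorem}

\begin{theorem}\label{Th2}
If $\xi_0\in\E_b$ and $g\in L^1_b(\R_+,L^2_b)$, then for all $t\ge0$
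\begin{equation}\label{1.dis}
\|\xi_u(t)\|_{\E_b}+\|u\|_{L^4(t,t+1;L^{12}_b)}\le
Q(\|\xi_0\|_{\E_b})e^{-\beta t}+Q(\|g\|_{L^1_b(\R_+,L^2_b)}).
\end{equation}
\end{theorem}

When $g\in L^2_b$ does not depend on time, $S(t)\xi_0:=\xi_u(t)$ is therefore a
semigroup on $\E_b$. Its \emph{locally compact global attractor} is a set
$\mathcal A$ which is bounded in $\E_b$, compact in $\E_{loc}$, satisfies
$S(t)\mathcal A=\mathcal A$ for $t\ge0$, and attracts every bounded subset of
$\E_b$ in the topology of $\E_{loc}$.

\begin{theorem}\label{Th3}
Let $g\in L^2_b$ be independent of time. Then $S(t)$ has a locally compact global
attractor $\mathcal A$, and $\mathcal A$ is bounded in $\E^1_b$. If
$\xi_0\in\E^1_b$, then $\xi_u(t)\in\E^1_b$ for all $t\ge0$ and
\begin{equation}\label{1.dis1}
\|\xi_u(t)\|_{\E^1_b}\le Q(\|\xi_0\|_{\E^1_b})e^{-\beta t}+Q(\|g\|_{L^2_b}).
\end{equation}
\end{theorem}

The only earlier proof of Theorem \ref{Th3} known to us is that of \cite{MSSZ}.
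It subtracts from $u$ the solution of a second quintic equation and gains
$\alpha\le2/5$ derivatives for the remainder, with a bound that grows in time. A
second splitting, built by restarting the first, makes this bound dissipative, and
a third one leads to $\E^1_b$. The argument requires weighted Bessel potential
spaces, commutator estimates for $(1-\Delta)^{\alpha/2}$ and localized Kato--Ponce
inequalities.

We replace all of this by two steps. First, the energy identity and Fatou's lemma
show that $u^6$ cannot concentrate at large times (Proposition \ref{P.nc}). Hence
$f'(u)$ is eventually the sum of a bounded function and a function which is small
in $L^1_tL^3_x$. Second, we apply the linear energy estimate to
$D_yu:=u(\cdot+y)-u$. The small part of the potential does not spoil the decay.
The bounded part contributes only $O(|y|)$, because $u$ is already bounded in
$H^1_b$. The outcome, for bounded sets of data, is
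\begin{equation}\label{1.key}
\|D_y\xi_u(t)\|_{\E_b}\le Ce^{-\beta t}\|D_y\xi_0\|_{\E_b}+C|y|
\end{equation}
(Proposition \ref{P.key}), and this gains the whole derivative at once. It also
shows that a ball of $\E^1_b$ attracts bounded sets in the norm of $\E_b$ at any
exponential rate $\beta<\gamma/2$, see \eqref{6.exp}.

Both steps have predecessors. The first is a local form of Ball's energy method
\cite{Ball,MRW}, which was applied to quintic equations with finite energy in
\cite{KSZ,SZ}. Splitting a solution into a small and a regular part goes back to
\cite{Z04} and is central in \cite{MSSZ}. Regularity of attractors is deduced from
compactness in \cite{HR}, and from quasi-stability estimates for time differences
in \cite{CL}. The argument closest to our second step is that of Yan, Tang and
Zhong \cite{YTZ}. In a bounded domain, they use the compact attractor of
\cite{KSZ} to split off a part of $u$ with small Strichartz norm, and then
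estimate $\Dt u$ to obtain dissipativity in $\E^1$. In $\E_b$ there is in general
no compact attractor to start from. Our point is that uniform integrability of
$u^6$ is enough, and that spatial differences then give compactness and regularity
together.

Apart from textbook analysis, we quote two results: the linear Strichartz estimate
and the bound of \cite{BG,Tao} for \eqref{1.model}. Both also underlie
\cite{MSSZ}. We use them only to construct finite-energy solutions, a step which
\cite{MSSZ} takes from \cite{SZ} and which we include in Appendix \ref{sA}.

Sections \ref{s2} and \ref{s3} contain the notation and the linear energy estimate.
Theorems \ref{Th1} and \ref{Th2} are proved in Section \ref{s4}, along the lines of
\cite{MSSZ} but with light cones in place of weighted spaces. The two steps just
described occupy Section \ref{s5}, and Theorem \ref{Th3} is deduced in Section
\ref{s6}.

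\section{Uniformly local spaces and translations}\label{s2}

Let $B^R_{x_0}$ be the ball of radius $R$ centred at $x_0$. For
$Y=L^p,H^k,\E,\E^1$ we put
\begin{gather*}
\|w\|_{Y_b}=\sup_{x_0}\|w\|_{Y(B^1_{x_0})},\qquad
\|w\|_{L^r(s,t;Y_b)}=\sup_{x_0}\|w\|_{L^r(s,t;Y(B^1_{x_0}))},\\
\|g\|_{L^1_b(\R_+,L^2_b)}=\sup_{t\ge0}\|g\|_{L^1(t,t+1;L^2_b)}.
\end{gather*}
As in \cite{MSSZ}, the supremum over $x_0$ stands outside the time integral.
Convergence in the metrizable space $Y_{loc}$ means convergence in $Y(B)$ for every
ball $B$. From now on, constants $C$ depend only on $\gamma$ and $f$.

Let $R\ge1$. Since $B^R_{x_0}$ is covered by $CR^3$ unit balls, a norm over
$B^R_{x_0}$ is at most $CR^3$ times the corresponding uniformly local norm. By
scaling, the constant in the embedding $H^1(B^R_{x_0})\subset L^6(B^R_{x_0})$ can
be taken independent of $R$. On any domain, H\"older's inequality gives
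\begin{equation}\label{2.hol}
\|w\|^4_{L^{12}}\le\|w\|_{L^6}\|w\|^3_{L^{18}},\qquad
\|w\|^5_{L^{10}}\le\|w\|_{L^6}\|w\|^4_{L^{12}}.
\end{equation}
We write $w^y=w(\cdot+y)$ and $D_yw=w^y-w$. The uniformly local norms are
translation invariant, so integrating $\nabla w$ along a segment yields
\begin{equation}\label{2.D}
\|D_yw\|_{L^2_b}\le|y|\,\|\nabla w\|_{L^2_b}.
\end{equation}
We need the following form of the classical converse.

\begin{lemma}\label{L.mol}
Let $0\le\eb\le1$, $\|\xi\|_{\E_b}\le M$ and $\|D_y\xi\|_{\E_b}\le M(\eb+|y|)$ for
$|y|\le1$. Then there is $\zeta\in\E^1_b$ with $\|\zeta\|_{\E^1_b}\le CM$ and
$\|\xi-\zeta\|_{\E_b}\le2M\eb$.
\end{lemma}

\begin{proof}
For $\eb>0$ take $\zeta=\theta_\eb*\xi$, where $\theta_\eb$ is the standard
mollifier supported in $\{|y|\le\eb\}$. Then $\|\zeta\|_{\E_b}\le M$,
\[
\zeta-\xi=\int\theta_\eb(y)D_{-y}\xi\,dy,\qquad
\nabla\zeta=\int\nabla\theta_\eb(y)D_{-y}\xi\,dy,
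\]
and $\|\nabla\theta_\eb\|_{L^1}\le C/\eb$, which gives both bounds. The case
$\eb=0$ follows by letting $\eb\to0$ and using weak lower semicontinuity of the
norm.
\end{proof}

\section{Linear wave equation: energy estimates in cones}\label{s3}

Set $\kappa=\gamma/2$ and
\[
L=(\Dt+\kappa)^2+1-\Delta,\qquad p_w=\Dt w+\kappa w,\qquad
e_w=\tfrac12\big(p_w^2+|\nabla w|^2+w^2\big).
\]
The integral $\int_Be_w\,dx$ is comparable to $\|\xi_w\|^2_{\E(B)}$, uniformly in
$B$. Given $t$, $x_0$ and $R\ge1$, take a smooth nonincreasing function $\chi$
equal to $1$ on $(-\infty,R]$ and to $0$ on $[R+1,\infty)$, and put
\begin{equation}\label{3.phi}
\phi(\tau,x)=e^{-\gamma(t-\tau)}\chi\big(|x-x_0|-(t-\tau)\big),\qquad\tau\le t.
\end{equation}
Then $\partial_\tau\phi=\gamma\phi-|\nabla\phi|$. Since $|p_w||\nabla w|\le e_w$,
the flux
\[
q_w:=|\nabla\phi|\,e_w+p_w\nabla\phi\cdot\nabla w
\]
is a nonnegative quadratic form in $(w,\nabla w,\Dt w)$.

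\begin{lemma}\label{L.en}
Let $\xi_w:[s,t]\to\E_{loc}$ be weakly continuous and let
$Lw\in L^1(s,t;L^2_{loc})$. Then $\tau\mapsto\int\phi e_w\,dx$ is absolutely
continuous on $[s,t]$ and
\begin{equation}\label{3.en}
\frac d{d\tau}\int\phi e_w\,dx+\int q_w\,dx=\int\phi\,p_wLw\,dx.
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is smooth in $x$, then $(\Dt+\kappa)p_w=\Delta w-w+Lw$ gives
\[
(\Dt+\gamma)e_w=\Div(p_w\nabla w)+p_wLw,
\]
and we multiply by $\phi$ and integrate. In general, write the time-integrated form
of \eqref{3.en} for $\theta_\eb*w$ and let $\eb\to0$. This is legitimate because
$\theta_\eb*\xi_w(\tau)\to\xi_w(\tau)$ in $\E_{loc}$ for every $\tau$, with uniform
bounds, and $\theta_\eb*Lw\to Lw$ in $L^1(s,t;L^2_{loc})$.
\end{proof}

\begin{prop}\label{P.lin}
Let $\xi_w\in C([s,t],\E_{loc})$ and $Lw+Vw=G$, where $V\in L^1(s,t;L^3_{loc})$
and $G\in L^1(s,t;L^2_{loc})$. Let $R\ge1$ and $B=B^{R+t-s}_{x_0}$. Then
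\begin{multline}\label{3.lin}
\|\xi_w(t)\|_{\E(B^R_{x_0})}\le C\exp\big(C\|V\|_{L^1(s,t;L^3(B))}\big)\\
\times\Big(e^{-\kappa(t-s)}\|\xi_w(s)\|_{\E(B)}+\|G\|_{L^1(s,t;L^2(B))}\Big).
\end{multline}
\end{prop}

\begin{proof}
Dropping $q_w$ in \eqref{3.en} and using the Cauchy--Schwarz inequality, we get
\[
\Big[\Big(2\int\phi e_w\,dx\Big)^{1/2}\Big]_s^\tau\le
\int_s^\tau\|\phi^{1/2}(G-Vw)\|_{L^2}\,d\sigma,\qquad s\le\tau\le t.
\]
Let $\chi$ tend to the indicator function of $(-\infty,R]$ and put
$Y(\tau)=e^{-\kappa(t-\tau)}\|\xi_w(\tau)\|_{\E(B^{R+t-\tau}_{x_0})}$. By the
H\"older and Sobolev inequalities,
\[
Y(\tau)\le CY(s)+C\int_s^\tau\big(\|G\|_{L^2(B)}+\|V\|_{L^3(B)}Y\big)\,d\sigma .
\]
Gronwall's inequality gives \eqref{3.lin}.
\end{proof}

\section{Quintic wave equation: existence and dissipativity}\label{s4}

In the rest of the paper we write $f(z)$ for $f(z)-\kappa^2z$. This preserves
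\eqref{1.f} and turns \eqref{1.eq} into
\begin{equation}\label{4.eq}
Lu+f(u)=g,\qquad\xi_u\big|_{t=0}=\xi_0.
\end{equation}
By \eqref{1.f}, we can fix a primitive $F$ of $f$ such that
\begin{equation}\label{4.F}
F(z)\ge\tfrac1{12}z^6,\qquad f(z)z-2F(z)\ge-C.
\end{equation}
Moreover, $f(u_1)-f(u_2)=V(u_1,u_2)(u_1-u_2)$, where
\begin{equation}\label{4.V}
V(u_1,u_2)=\int_0^1f'\big(\lambda u_1+(1-\lambda)u_2\big)\,d\lambda,\qquad
|V|\le C(1+u_1^4+u_2^4).
\end{equation}
We start from the finite-energy case, which is proved in Appendix \ref{sA}.

\begin{prop}\label{P.fin}
Let $\xi_0\in\E$ and $g\in L^1(0,T;L^2)$. Then \eqref{4.eq} has an SS-solution on
$[0,T]$ such that
\[
\|\xi_u\|_{C([0,T],\E)}+\|u\|_{L^3(0,T;L^{18})}\le
Q\big(T+\|\xi_0\|_\E+\|g\|_{L^1(0,T;L^2)}\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{Th1}]
The difference $w$ of two SS-solutions $u_1,u_2$ with forces $g_1,g_2$ satisfies
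\begin{equation}\label{4.dif}
Lw+V(u_1,u_2)w=g_1-g_2,
\end{equation}
and $V\in L^1_{loc}(\R_+,L^3_{loc})$ by \eqref{4.V}. By Proposition \ref{P.lin},
the restriction of an SS-solution to $[0,T]\times B^R_{x_0}$ is determined by the
data and the force in $B^{R+T}_{x_0}$. In particular, the solution is unique.

For existence, let $u_n$ be the finite-energy solution obtained after multiplying
$\xi_0$ and $g$ by a function in $C_0^\infty(\R^3)$ equal to $1$ on $B^n_0$. On
$[0,T]\times B^R_0$, the functions $u_n$ with $n\ge R+T$ coincide. Their common
values define the required solution.
\end{proof}

We next record the nonlinear energy identity. Let $\phi$ be given by \eqref{3.phi}
with $R=1$, and set
\begin{align*}
W_u(\tau)&=\int\phi\,\big(e_u+F(u)\big)\,dx,\\
J_u(\tau)&=\int\Big(q_u+|\nabla\phi|F(u)+\kappa\phi\,\big(f(u)u-2F(u)\big)\Big)dx.
\end{align*}
Suppose that $Lu+f(u)=g$, that $\xi_u$ is weakly continuous in $\E_{loc}$, and that
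$u\in L^4_{loc}(L^{12}_{loc})$. Then $f(u)\in L^1_{loc}(L^2_{loc})$ by
\eqref{2.hol}. So Lemma \ref{L.en} applies, and the chain rule
$\Dt F(u)=f(u)(p_u-\kappa u)$, valid for almost every $x$, has a locally integrable
right-hand side. Consequently $W_u$ is absolutely continuous and
\begin{equation}\label{4.en}
W_u'+J_u=\int\phi\,g\,p_u\,dx.
\end{equation}
With $m(r):=(2+r)^3e^{-\gamma r}$, we see from \eqref{3.phi} and \eqref{4.F} that
\begin{equation}\label{4.W}
0\le W_u(\tau)\le Q(\|\xi_u(\tau)\|_{\E_b})\,m(t-\tau),\qquad
J_u(\tau)\ge-Cm(t-\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th2}]
Write $a=\|\xi_0\|_{\E_b}$, $b=\|g\|_{L^1_b(\R_+,L^2_b)}$ and
\[
N_u(t):=\|\xi_u\|_{L^\infty(t,t+1;\E_b)}+\|u\|_{L^3(t,t+1;L^{18}_b)}.
\]
In view of \eqref{2.hol}, it suffices to prove that
\begin{equation}\label{4.dis}
N_u(t)\le Q(a)e^{-\beta t}+Q(b).
\end{equation}
By \eqref{4.en} and \eqref{4.W},
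$W_u'\le Cm(t-\tau)+\|\phi^{1/2}g\|_{L^2}\sqrt{2W_u}$. Since $m$ is integrable on
$\R_+$, this gives
\[
\sqrt{W_u(t)}\le\sqrt{W_u(0)+C}+
\int_0^te^{-\kappa(t-\tau)}\|g(\tau)\|_{L^2(B^{2+t-\tau}_{x_0})}\,d\tau .
\]
The integral is at most $Cb\sum_{j\ge0}(3+j)^3e^{-\kappa j}$. Using \eqref{4.W} and
$\beta<\kappa$, and taking the supremum over $x_0$, we obtain
\begin{equation}\label{4.disen}
\|\xi_u(t)\|_{\E_b}\le Q(a)e^{-\beta t}+C(1+b).
\end{equation}

On $[t,t+1]\times B^1_{x_0}$, the function $u$ coincides with the finite-energy
solution obtained after multiplying $\xi_u(t)$ and $g$ by a cut-off function equal
to $1$ on $B^2_{x_0}$ and supported in $B^3_{x_0}$. Hence
$N_u(t)\le Q(\|\xi_u(t)\|_{\E_b}+b)$ by Proposition \ref{P.fin}. It remains to
insert \eqref{4.disen} and to note that
\[
Q(A_1e^{-\beta t}+A_2)\le A_1Q(2A_1)e^{-\beta t}+Q(2A_2),\qquad A_1\ge0,\ A_2\ge1,
\]
as one sees by treating the cases $A_1e^{-\beta t}\le A_2$ and
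$A_1e^{-\beta t}>A_2$ separately.
\end{proof}

\section{Asymptotic smoothing via translations}\label{s5}

In this section and the next, $g\in L^2_b$ is independent of time. We first show
that, at large times, large values of $u$ carry little potential energy.

\begin{prop}\label{P.nc}
For all $\rho,\delta>0$ there is $K=K(\rho,\delta)\ge1$ with the following
property. If $u$ is an SS-solution with $\|g\|_{L^2_b}\le\rho$ and $N_u(t)\le\rho$
for all $t\ge0$, then
\[
\|u(t)\one_{\{|u(t)|>K\}}\|_{L^6_b}\le\delta\qquad\text{for all }t\ge K.
\]
\end{prop}

\begin{proof}
Suppose that the assertion fails for every $K=n\in\mathbb N$. After translations in
space and time, we obtain solutions $u_n$ on $[-n,\infty)$, with forces $g_n$, such
that $\|g_n\|_{L^2_b}\le\rho$, $N_{u_n}\le\rho$ and
\begin{equation}\label{5.conc}
\int_{B^1_0\cap\{|u_n(0)|>n\}}u_n(0)^6\,dx>\delta^6.
\end{equation}
Fix $T>0$ and let $n\ge T$. For every ball $B$, the functions $\xi_{u_n}$ are
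bounded in $\E(B)$. By the equation and the embedding
$L^{6/5}(B)\subset H^{-1}(B)$, they are also uniformly Lipschitz in time with values
in $L^2(B)\times H^{-1}(B)$. By the Rellich and Arzel\`a--Ascoli theorems and
interpolation, we may pass to a subsequence such that, for every ball $B$,
\begin{gather*}
g_n\rightharpoonup g\ \text{ in }L^2(B),\qquad
u_n\to u\ \text{ in }C([-T,0],L^5(B)),\\
\xi_{u_n}(\tau)\rightharpoonup\xi_u(\tau)\ \text{ in }\E(B)
\quad\text{for every }\tau\in[-T,0],
\end{gather*}
where $\xi_u$ is weakly continuous. The limit solves $Lu+f(u)=g$ and inherits the
bound in $L^4(-T,0;L^{12}(B))$. So \eqref{4.en} holds for $u$ as well as for $u_n$.
We use it with $t=0$ and $x_0=0$:
\begin{equation}\label{5.en}
W_{u_n}(0)+\int_{-T}^0J_{u_n}\,d\tau-\int_{-T}^0\!\int\phi\,g_np_{u_n}\,dx\,d\tau
=W_{u_n}(-T).
\end{equation}
Let us pass to the limit in the three terms on the left.

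The nonnegative quadratic forms $\int\phi e_w\,dx$ and $\int q_w\,dx$ are weakly
lower semicontinuous in $\xi_w$. The functions
$F(u_n(0))\one_{\{|u_n(0)|\le n\}}$ converge to $F(u(0))$ locally in measure. We
apply Fatou's lemma to them, and use \eqref{4.F} and \eqref{5.conc} on the set where
$|u_n(0)|>n$. This gives
\[
\liminf_{n\to\infty}W_{u_n}(0)\ge W_u(0)+\delta^6/12.
\]
In the same way, the lower bounds \eqref{4.F} give
$\liminf J_{u_n}(\tau)\ge J_u(\tau)$ for every $\tau$. By \eqref{4.W} and Fatou's
lemma in $\tau$,
\[
\liminf_{n\to\infty}\int_{-T}^0J_{u_n}\,d\tau\ge\int_{-T}^0J_u\,d\tau .
\]
The third term converges to the same expression for $u$ and $g$. Indeed, it pairs
$g_n$ with the function
\[
\int_{-T}^0\phi\,p_{u_n}\,d\tau=\big[\phi u_n\big]_{-T}^0+
\int_{-T}^0(\kappa\phi-\partial_\tau\phi)u_n\,d\tau,
\]
which vanishes outside $B^{2+T}_0$ and converges strongly in $L^2$.

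Comparing \eqref{5.en} with the same identity for $u$ and using \eqref{4.W}, we
conclude that
\[
\delta^6/12\le\liminf_{n\to\infty}W_{u_n}(-T)-W_u(-T)\le Q(\rho)(2+T)^3e^{-\gamma T}.
\]
This is false when $T$ is large.
\end{proof}

We take for $K(\rho,\delta)$ the least admissible integer, so that it is
nondecreasing in $\rho$ and in $1/\delta$. We can now prove \eqref{1.key}.

\begin{prop}\label{P.key}
Let $a=\|\xi_0\|_{\E_b}$ and $b=\|g\|_{L^2_b}$. For all $t\ge0$ and $y\in\R^3$,
\begin{equation}\label{5.key}
\|D_y\xi_u(t)\|_{\E_b}\le
Q(a+b)e^{-\beta t}\big(\|D_y\xi_0\|_{\E_b}+|y|\big)+Q(b)|y|.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The equation for the difference.} Let
$\psi=(1+\kappa^2-\Delta)^{-1}g$, so that $L\psi=g$. This is the convolution of $g$
with an integrable kernel, hence $\|\psi\|_{L^2_b}\le Cb$. Interior elliptic
regularity gives $\|\psi\|_{H^2_b}\le Cb$, and by \eqref{2.D},
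\begin{equation}\label{5.psi}
\|D_y\psi\|_{H^1_b}\le Cb|y|.
\end{equation}
Put $w=D_y(u-\psi)$ and $\omega(t)=\|\xi_w(t)\|_{\E_b}$. By \eqref{5.psi}, it is
enough to prove \eqref{5.key} with $\omega$ in place of $\|D_y\xi_u\|_{\E_b}$.

We have $Lw=-VD_yu$ with $V=V(u^y,u)$. For $K\ge1$ let
$V_K=V\one_{\{\max(|u|,|u^y|)>K\}}$. Then
\begin{equation}\label{5.w}
Lw+V_Kw=G:=-V_KD_y\psi-(V-V_K)D_yu,
\end{equation}
and by \eqref{4.V},
\begin{equation}\label{5.V}
|V-V_K|\le CK^4,\qquad
|V_K|\le Cu^4\one_{\{|u|>K\}}+C(u^y)^4\one_{\{|u^y|>K\}}.
\end{equation}

\emph{Step 2. One time step.} Let $T\in\mathbb N$. Suppose that $\rho\ge b$ and
$N_u\le\rho$ on $[s,\infty)$, and set
\[
\eta=\sup_{\tau\ge s}\|u(\tau)\one_{\{|u(\tau)|>K\}}\|_{L^6_b}\le C\rho .
\]
By \eqref{5.V} and \eqref{2.hol}, $\|V_K\|_{L^1(s,s+T;L^3_b)}\le CT\rho^3\eta$.
Together with \eqref{5.psi} and \eqref{2.D}, this gives
\[
\|G\|_{L^1(s,s+T;L^2_b)}\le CT(\rho^5+K^4\rho)|y|.
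\]
We apply Proposition \ref{P.lin} to \eqref{5.w} with $R=1$, cover $B^{1+T}_{x_0}$ by
$CT^3$ unit balls, and take the supremum over $x_0$. For $s\le t\le s+T$ we get
\begin{equation}\label{5.step}
\omega(t)\le C_0T^3\exp\big(C_0T^4\rho^3\eta\big)
\Big(e^{-\kappa(t-s)}\omega(s)+T(\rho^5+K^4\rho)|y|\Big),
\end{equation}
where $C_0$ depends only on $\gamma$ and $f$. Since $\beta<\kappa$, we can now fix
$T$ so that $eC_0T^3e^{-\kappa T}\le e^{-\beta T}$. Taking $K=1$ in \eqref{5.step}
gives the rough bound
\begin{equation}\label{5.rough}
\omega(t)\le Q(\rho)\big(\omega(s)+|y|\big),\qquad s\le t\le s+T.
\end{equation}

\emph{Step 3. Iteration.} By \eqref{4.dis}, there are $\rho_0=Q(b)\ge b$ and
$t_0=Q(a)$ such that $N_u\le\rho_0$ on $[t_0,\infty)$. Let
\[
\delta=(C_0T^4\rho_0^3)^{-1},\qquad K=K(\rho_0,\delta),\qquad t_1=t_0+K.
\]
Then $K\le Q(b)$ and $t_1\le Q(a+b)$. For $s\ge t_1$, Proposition \ref{P.nc}
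applied to $u(t_0+\cdot)$ shows that $\eta\le\delta$, and \eqref{5.step} becomes
\[
\omega(s+T)\le e^{-\beta T}\omega(s)+Q(b)|y|.
\]
Iterating, and using \eqref{5.rough} with $\rho=\rho_0$ between the times $t_1+nT$,
we find
\[
\omega(t)\le Q(b)\big(e^{-\beta(t-t_1)}\omega(t_1)+|y|\big),\qquad t\ge t_1.
\]
On $[0,t_1]$ we use \eqref{5.rough} with $\rho=Q(a+b)$ at most $1+t_1/T$ times and
get $\omega(t)\le Q(a+b)(\omega(0)+|y|)$. Since $e^{\beta t_1}\le Q(a+b)$, these two
bounds give \eqref{5.key}.
\end{proof}

\section{The attractor and concluding remarks}\label{s6}

\begin{proof}[Proof of Theorem \ref{Th3}]
We keep the notation $a$, $b$ of Proposition \ref{P.key}.

\emph{Step 1. Dissipativity in $\E^1_b$.} Let $a_1=\|\xi_0\|_{\E^1_b}<\infty$. By
\eqref{2.D}, $\|D_y\xi_0\|_{\E_b}\le Ca_1|y|$. So \eqref{4.dis} and \eqref{5.key}
allow us to apply Lemma \ref{L.mol} to $\xi_u(t)$ with $\eb=0$ and
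$M=Q(a_1+b)e^{-\beta t}+Q(b)$. As $Q(a_1+b)\le Q(2a_1)+Q(2b)$, this proves
\eqref{1.dis1}.

\emph{Step 2. An attracting ball.} For any $\xi_0\in\E_b$ we have
$\|D_y\xi_0\|_{\E_b}\le2a$. The same two estimates now give, for $|y|\le1$,
\[
\|\xi_u(t)\|_{\E_b}\le\eb+Q(b),\qquad\|D_y\xi_u(t)\|_{\E_b}\le\eb+Q(b)|y|,
\]
where $\eb=Q(a+b)e^{-\beta t}$. Let $M=1+Q(b)$ and
$\mathcal B=\{\zeta:\|\zeta\|_{\E^1_b}\le CM\}$, with $C$ from Lemma \ref{L.mol}.
Then
\begin{equation}\label{6.exp}
\dist_{\E_b}\big(S(t)\xi_0,\mathcal B\big)\le2M\eb\le Q(a+b)e^{-\beta t}.
\end{equation}
For $\eb\le1$ this follows from the lemma, and for $\eb>1$ from $0\in\mathcal B$.
By the Rellich theorem and weak lower semicontinuity of the norm, $\mathcal B$ is
compact in $\E_{loc}$.

\emph{Step 3. The attractor.} The rest is the standard construction \cite{BV}. By
\eqref{4.dif}, Proposition \ref{P.lin} and \eqref{1.dis}, each $S(t)$ is continuous
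in the topology of $\E_{loc}$ on bounded subsets of $\E_b$. By \eqref{1.dis}, there
is an absorbing ball $\mathcal B_0\subset\E_b$. Let $\mathcal A$ be the set of all
limits in $\E_{loc}$ of sequences $S(t_n)\xi_n$ with $\xi_n\in\mathcal B_0$ and
$t_n\to\infty$. It is closed in $\E_{loc}$ and, by \eqref{6.exp}, contained in
$\mathcal B$. Hence it is compact in $\E_{loc}$ and bounded in $\E^1_b$.

By \eqref{6.exp}, every sequence $S(t_n)\xi_n$ of this kind has a subsequence
converging to a point of $\mathcal A$. So $\mathcal A$ attracts $\mathcal B_0$, and
with it every bounded set. Finally, let $S(t_n)\xi_n\to\xi\in\mathcal A$ and
$t\ge0$. By continuity, $S(t)\xi=\lim S(t+t_n)\xi_n\in\mathcal A$, and
$\xi=S(t)\zeta$ for any limit point $\zeta\in\mathcal A$ of $S(t_n-t)\xi_n$. Thus
$S(t)\mathcal A=\mathcal A$.
\end{proof}

\begin{rem}
Translations in space are more convenient here than translations in time. The bound
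$\|D_y\xi_0\|_{\E_b}\le C|y|\,\|\xi_0\|_{\E^1_b}$ and its converse, Lemma
\ref{L.mol}, do not involve the equation. So no local theory in $\E^1_b$ is needed
to justify \eqref{1.dis1}, and the same estimate serves for data which lie only in
$\E_b$.
\end{rem}

\begin{rem}
Proposition \ref{P.nc} is proved by contradiction. Therefore, although the rate
$\beta$ is explicit, our argument gives no formula for the function $Q$ in Theorem
\ref{Th3}. The theorem in \cite{MSSZ} does not specify $Q$ either, but the constants
in its proof could in principle be traced.
\end{rem}

\appendix
\section{Finite-energy solutions}\label{sA}

Here we prove Proposition \ref{P.fin}. Results of this type are due to Savostianov
and Zelik \cite{SZ}. The proof below is a version of the usual stability argument
for critical equations, cf.\ \cite{TaoB}. Write $\Box=\Dt^2-\Delta$. For an interval
$I=[t_0,t_1]$ with $|I|\le1$, let $X$ be the Banach space with the norm
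\[
\|w\|_X=\|\xi_w\|_{C(I,\E)}+\|w\|_{L^3(I;L^{18})}.
\]
By \eqref{2.hol}, $X$ embeds in $L^4(I;L^{12})\cap L^5(I;L^{10})$, uniformly in $I$.
These are the two results that we quote.

\begin{prop}[Strichartz estimate; see {\cite[Section 3]{Tao}}]\label{P.str}
For $\xi\in\E$ and $G\in L^1(I;L^2)$, the solution of $\Box w=G$, $\xi_w(t_0)=\xi$,
belongs to $X$, and $\|w\|_X\le C(\|\xi\|_\E+\|G\|_{L^1(I;L^2)})$.
\end{prop}

\begin{prop}[{\cite{SS,BG}; \cite[Theorem 1.1]{Tao}}]\label{P.BG}
For every $\xi\in\E$, the equation $\Box v+v^5=0$ has a global solution with
$\xi_v(t_0)=\xi$ and $\xi_v\in C(\R,\dot H^1\times L^2)$. It conserves the energy and
satisfies $\|v\|_{L^4(\R;L^{12})}\le Q(\|\xi\|_\E)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{P.fin}]
\emph{Step 1. Local solutions.} We claim that for every $\rho>0$ there is
$\eb(\rho)\in(0,1]$ with the following property. If $\|\xi\|_\E\le\rho$ and
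\begin{equation}\label{A.small}
|I|+\|g\|_{L^1(I;L^2)}\le\eb(\rho),
\end{equation}
then $Lu+f(u)=g$ has a solution on $I$ with $\xi_u(t_0)=\xi$ and
$\|u\|_X\le Q(\rho)$.

Let $v$ be given by Proposition \ref{P.BG}. By \eqref{2.hol},
$\|v^5\|_{L^1(I;L^2)}\le Q(\rho)$, so $\|v\|_X\le Q(\rho)$ by Proposition
\ref{P.str}. Consider the linear problem
\[
\Box w+5v^4w=G,\qquad\xi_w(t_0)=0.
\]
Since $\|v^4w\|_{L^2}\le C\|v\|^4_{L^{12}}\|w\|_{H^1}$, Picard iteration,
Gronwall's inequality and Proposition \ref{P.str} show that it has a solution
operator $\mathcal R:L^1(I;L^2)\to X$ of norm at most $Q(\rho)$. The function
$u=v+w$ solves our problem if $w=\mathcal R(g-\mathcal N(w))$, where
\begin{gather*}
\mathcal N(w)=(v+w)^5-v^5-5v^4w+P(v+w),\\
P(u)=\gamma\Dt u+(1+\kappa^2)u+h(u),\qquad h(z)=f(z)-z^5.
\end{gather*}
For every $\delta>0$, \eqref{1.f} gives $|h'(z)|\le\delta z^4+C_\delta$. Hence, for
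$\|w_1\|_X,\|w_2\|_X\le r\le1$, H\"older's inequality in $L^5(I;L^{10})$ yields
\begin{align*}
\|\mathcal N(w_1)-\mathcal N(w_2)\|_{L^1(I;L^2)}&\le
Q(\rho)\big(r+\delta+C_\delta|I|\big)\|w_1-w_2\|_X,\\
\|\mathcal N(0)\|_{L^1(I;L^2)}&\le Q(\rho)\big(\delta+C_\delta|I|\big).
\end{align*}
Choose first $r$, then $\delta$, and then $\eb(\rho)$ small in terms of $\rho$. Then
$w\mapsto\mathcal R(g-\mathcal N(w))$ is a contraction of the ball
$\{\|w\|_X\le r\}$ into itself, which proves the claim.

\emph{Step 2. Continuation.} By \eqref{1.f}, there is $c>0$ such that
$\Phi(z):=(c+\kappa^2/2)z^2+F(z)-F(0)$ satisfies $0\le\Phi(z)\le C(z^2+z^6)$. For
the solutions of Step 1 we have $f(u)\in L^1(I;L^2)$, so the equation may be
multiplied by $\Dt u$. For $Z=\frac12\|\xi_u\|_\E^2+\int\Phi(u)\,dx$ this gives
\[
Z'=\int(g+2cu-\gamma\Dt u)\,\Dt u\,dx\le\|g\|_{L^2}\sqrt{2Z}+2cZ.
\]
By Gronwall's inequality,
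$\|\xi_u(t)\|_\E\le\rho:=Q(T+\|\xi_0\|_\E+\|g\|_{L^1(0,T;L^2)})$ for as long as the
solution exists in $[0,T]$. Now split $[0,T]$ into at most
$1+(T+\|g\|_{L^1(0,T;L^2)})/\eb(\rho)$ intervals satisfying \eqref{A.small}, apply
Step 1 on each in turn, and add up the bounds.
\end{proof}

\end{document}
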